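\documentclass[letterpaper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\bA}{\mathbb A}
\newcommand{\bD}{\mathbb D}
\newcommand{\bS}{\mathbb S}
\DeclareMathOperator{\HER}{Her}
\DeclareMathOperator{\CSP}{CSP}

\title{Hereditary First-Order Logic:\\ a short proof of the quantifier prefix classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a fixed first-order sentence $\phi$, the problem $\HER(\phi)$ asks whether $\phi$ is true in all
induced substructures of a given finite structure. Bodirsky and Guzm\'an-Pro proved that this problem
is in P if the quantifier prefix of $\phi$ belongs to $\forall^\ast\exists^\ast$ or to
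$\forall^\ast\exists\forall^\ast$, and that all remaining prefixes admit coNP-complete problems,
over any signature that is not monadic.

We give a self-contained proof of this theorem in about one page. Once the leading universal variables
are fixed, the counterexamples, if there are any, have a smallest member in the first class and a
largest member in the second. The largest one is the greatest fixed point of a monotone map. This
observation replaces the second-order sentence, the parameterized linear orders, and the certifying
algorithm of the original proof. One direct reduction from satisfiability handles all other prefixes.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{vertex-deletion problem} asks how many vertices must be removed from a graph to reach a
prescribed property. Such problems are NP-hard for non-trivial hereditary
properties~\cite{LewisYannakakis}, and for first-order properties their parameterized complexity has
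been analysed according to the quantifiers of the defining sentence~\cite{BannachCT,FominGT}. With no
bound on the number of deletions, the remaining question is whether the property holds in any non-empty
induced subgraph at all. Bodirsky and Guzm\'an-Pro~\cite{BG} introduced the complementary question
under the name \emph{hereditary model checking}.

\subsection*{Hereditary first-order logic}

Let $\HER(\phi)$ be the class of finite structures all of whose non-empty induced substructures satisfy
the first-order sentence $\phi$. We use the same name for its membership problem. Three examples on
digraphs show the ideas of our proof.

\begin{example}[Digons]
A \emph{digon} is a pair of vertices $u,v$ with edges $(u,v)$ and $(v,u)$. The sets that violate
``there is a digon'' are closed under taking non-empty subsets. It is therefore enough to inspect the
smallest sets.
\end{example}

\begin{example}[Sinks]
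A \emph{sink} is a vertex with no out-neighbour. The sets that violate ``there is a sink'' are closed
under unions. It is therefore enough to look for the largest such set, which is what remains when sinks
are discarded repeatedly.
\end{example}

\begin{example}[Sinks or digons]
A set that violates ``there is a sink or a digon'' must meet both requirements. The absence of digons
can force a set of literals to be consistent, and the absence of sinks can force it to meet every
clause of a formula. This makes the problem coNP-hard.
\end{example}

\subsection*{The prefix classification}

In the spirit of the classification for existential second-order logic by Gottlob, Kolaitis, and
Schwentick~\cite{GKS}, the main theorem of~\cite{BG} determines which quantifier prefixes of $\phi$
guarantee that $\HER(\phi)$ is tractable. They are those in $\forall^\ast\exists^\ast$ and in
$\forall^\ast\exists\forall^\ast$. Later work relates hereditary model checking to extensional
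existential second-order logic~\cite{BGext}. We know of no proof of the classification other than the
one in~\cite{BG}; our comparisons and statement numbers refer to the arXiv version of that paper.

The longest part of that proof concerns $\forall^\ast\exists\forall^\ast$. It first shows that
$\HER(\phi)$ is defined by a second-order sentence that guesses a linear order for each tuple of
parameters (Lemma~5.4 there). It then gives an algorithm that builds these orders by deleting one
witness at a time, and verifies the output against the second-order sentence (Lemma~5.5). Hardness is
obtained by translating a sentence into a condition on directed cycles (Lemma~5.7), followed by a
reduction (Theorem~5.8) whose correctness is argued by analogy with an earlier one (Theorem~3.2).

\subsection*{Our contributions}

We prove the whole classification (Theorem~\ref{thm:main}) from three short lemmas. The only result
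that we import is the NP-completeness of satisfiability.
\begin{itemize}
\item The main simplification is Lemma~\ref{lem:largest}. For $\forall^\ast\exists\forall^\ast$, we
describe the counterexamples rather than the certificates of membership. They are the sets $B$ that
contain the parameters and satisfy $B\subseteq F(B)$, for a monotone map $F$. Iterating $F$ finds the
largest one, and correctness is a one-line induction. No orders or second-order sentences are needed.
\item For hardness we streamline the original construction. Lemma~\ref{lem:hard} uses a digraph defined
by one rule, whose violating sets are exactly the consistent choices of literals meeting every clause.
It needs neither auxiliary vertices nor the translation to directed cycles.
\end{itemize}

Several ingredients are not ours. The argument for $\forall^\ast\exists^\ast$, the hard sentence, and
the cyclic arrangement of clauses come from~\cite{BG}, and iterating $F$ amounts to performing their
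deletions in parallel. Fixed points of monotone maps go back to Knaster and Tarski~\cite{Tarski}, and
the same principle underlies the computation of cores in graphs~\cite{BZ}. Taking literal occurrences as
vertices is due to Karp~\cite{Karp}, and a layered version appears in the reduction for paths with
forbidden pairs~\cite{GMO}. Bang-Jensen, Havet, and Trotignon~\cite{BHT} used digons to forbid pairs of
vertices. Lemma~\ref{lem:hard} also follows from their theorem that detecting an induced directed cycle
of length at least three is NP-complete, but we do not rely on it.

\subsection*{Outline}

Section~\ref{sect:prelims} fixes notation, and Section~\ref{sect:main} contains the complete proof.
Section~\ref{sect:consequences}, which that proof does not use, recovers three companion results
of~\cite{BG}. Section~\ref{sect:open} lists two questions.

\section{Preliminaries}
\label{sect:prelims}

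Signatures are relational, and a signature is \emph{monadic} if it has no symbol of arity at least two.
Structures are non-empty, and finite unless stated otherwise. For a structure $\bA$ with domain $A$ and
a non-empty set $B\subseteq A$, we write $\bA[B]$ for the substructure induced by $B$. We say that $B$
\emph{violates} $\phi$ if $\bA[B]\models\lnot\phi$. Note that a quantifier-free formula has the same
truth value in $\bA$ and in $\bA[B]$ on tuples from $B$. The set of entries of a tuple $\bar a$ is
denoted by $[\bar a]$.

The \emph{prefix} of a prenex sentence is the word over $\{\exists,\forall\}$ formed by its quantifiers.
A \emph{subword} need not consist of consecutive letters. A fixed first-order sentence can be evaluated
in polynomial time, so a violating set certifies non-membership and $\HER(\phi)$ is always in coNP.
We use Cook's theorem~\cite{Cook}: it is NP-complete to decide whether a conjunction of non-empty
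propositional clauses is satisfiable.

\section{Counterexamples and quantifier prefixes}
\label{sect:main}

Consider a sentence $\phi=\forall\bar x.\,\theta(\bar x)$, where $\bar x$ has length $k\ge 1$. Given
$\bA$ and $\bar a\in A^k$, call $B$ a \emph{counterexample at $\bar a$} if
\[
[\bar a]\subseteq B\subseteq A \qquad\text{and}\qquad \bA[B]\models\lnot\theta(\bar a).
\]
Then $\bA\in\HER(\phi)$ if and only if there is no counterexample at any of the $|A|^k$ tuples
$\bar a$. In the next two lemmas $\theta$ is fixed, $\psi$ is quantifier-free, and $\bar z$ has length
$l\ge 0$.

\subsection*{The $\forall^\ast\exists^\ast$ fragment: the smallest counterexample}

\begin{lemma}\label{lem:smallest}
Let $\theta=\exists\bar z.\,\psi(\bar x,\bar z)$. If there is a counterexample at $\bar a$, then
$[\bar a]$ is one.
\end{lemma}
\begin{proof}
Witnesses for $\bar z$ in $[\bar a]$ would also be witnesses in every set that contains $[\bar a]$.
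\end{proof}

\subsection*{The $\forall^\ast\exists\forall^\ast$ fragment: the largest counterexample}

\begin{lemma}\label{lem:largest}
Let $\theta=\exists y\,\forall\bar z.\,\psi(\bar x,y,\bar z)$. From $\bA$ and $\bar a$ one can compute
in polynomial time a set $M$ such that, if there is a counterexample at $\bar a$, then $M$ is the
largest one.
\end{lemma}
\begin{proof}
For $X\subseteq A$, put
\[
F(X):=\{\,b\in A \colon \bA\models\lnot\psi(\bar a,b,\bar c)\text{ for some }\bar c\in X^l\,\}.
\]
Since $\lnot\theta$ is equivalent to $\forall y\,\exists\bar z.\,\lnot\psi$, the counterexamples at
$\bar a$ are exactly the sets $B$ with $[\bar a]\subseteq B\subseteq F(B)$. The map $F$ is monotone and
computable in polynomial time. Hence the sets $M_0:=A$ and $M_{i+1}:=F(M_i)$ decrease, and after at
most $|A|$ steps they reach a set $M=F(M)$. Any counterexample $B$ lies in every $M_i$, because
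$B\subseteq M_i$ implies $B\subseteq F(B)\subseteq F(M_i)=M_{i+1}$. Thus
$[\bar a]\subseteq B\subseteq M=F(M)$, so $M$ is a counterexample that contains $B$.
\end{proof}

\subsection*{A hard sentence}

The following sentence says that a digraph has a sink or a digon:
\[
\eta:=\exists x\,\Big(\forall z.\,\lnot E(x,z)\ \lor\ \exists y.\,\big(E(x,y)\land E(y,x)\big)\Big).
\]

\begin{lemma}\label{lem:hard}
$\HER(\eta)$ is coNP-hard.
\end{lemma}
\begin{proof}
Take non-empty clauses $C_i$, indexed by $i\in\mathbb Z_m$; repeat clauses if necessary so that
$m\ge 3$. Let $\bD$ be the digraph whose vertices are the pairs $(i,p)$ with $p$ a literal of $C_i$,
and where
\[
(i,p)\to(j,q)\quad\text{if and only if}\quad j=i+1\ \text{ or }\ p,q\text{ are complementary}.
\]
As $m\ge3$, two vertices form a digon exactly when their literals are complementary. So a non-empty set
$B$ violates $\eta$ if and only if it contains no complementary literals and, with each vertex $(i,p)$,
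it contains a vertex $(i+1,q)$. The latter condition says that every index in $\mathbb Z_m$ occurs
in $B$. If such a set exists, then making its literals true satisfies all clauses. Conversely, the
vertices whose literals are true under a satisfying assignment form such a set. Hence
$\bD\in\HER(\eta)$ if and only if the conjunction of the clauses is unsatisfiable.
\end{proof}

\subsection*{The classification}

\begin{theorem}[Bodirsky and Guzm\'an-Pro~{\cite[Theorem~5.10]{BG}}]\label{thm:main}
Fix a relational signature $\tau$ that is not monadic. Each $Q\in\{\exists,\forall\}^\ast$ falls under
exactly one of the following cases.
\begin{enumerate}
\item $Q$ belongs to $\forall^\ast\exists^\ast$ or to $\forall^\ast\exists\forall^\ast$. Then
$\HER(\phi)$ is in P for all $\tau$-sentences $\phi$ with prefix $Q$.
\item $\exists\exists\forall$ or $\exists\forall\exists$ is a subword of $Q$. Then $\HER(\phi)$ is
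coNP-complete for some $\tau$-sentence $\phi$ with prefix $Q$.
\end{enumerate}
\end{theorem}
\begin{proof}
The second case describes the words in which both letters occur after the first $\exists$, and the
first case describes all other words.

In the first case, prepend an unused universal quantifier to ensure that $k\ge1$. For each
$\bar a\in A^k$, Lemmas~\ref{lem:smallest} and~\ref{lem:largest} leave only one set to test, namely
$[\bar a]$ or $M$. This takes polynomial time.

In the second case, let the first $\exists$ of $Q$ bind $x$, a later $\exists$ bind $y$, and a later
$\forall$ bind $z$. Let all other quantifiers bind unused variables, and take the quantifier-free part
$\lnot E(x,z)\lor(E(x,y)\land E(y,x))$. Since $y$ and $z$ occur in different disjuncts, this sentence is
equivalent to $\eta$ whichever of them is quantified first. Finally, choose $R\in\tau$ of arity at least
two, replace each atom $E(u,v)$ by $R(u,v,\dots,v)$, and encode each edge $(u,v)$ of an input digraph by
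the tuple $(u,v,\dots,v)$. This preserves the violating sets, so Lemma~\ref{lem:hard} gives
coNP-hardness. Membership in coNP was noted in Section~\ref{sect:prelims}.
\end{proof}

\section{Companion results}
\label{sect:consequences}

The three statements in this section are also due to Bodirsky and Guzm\'an-Pro. We include them to show
that they remain available with the shorter proof.

\subsection*{SNP and certificates}

An \emph{SNP sentence} consists of existential quantifiers over relations followed by a universal
first-order sentence. The linear orders of~\cite{BG} can be read off from the iteration of $F$.

\begin{corollary}
In the first case of Theorem~\ref{thm:main}, the class $\HER(\phi)$ is defined by an SNP sentence.
Given $\bA$, one can find in polynomial time either a violating set or relations that witness this
sentence.
\end{corollary}
\begin{proof}
The algorithm above supplies a violating set whenever there is one. For $\forall^\ast\exists^\ast$,
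Lemma~\ref{lem:smallest} shows that $\HER(\phi)$ is defined by the universal sentence
$\forall\bar x\bigvee_{\bar u\in[\bar x]^l}\psi(\bar x,\bar u)$.

For $\forall^\ast\exists\forall^\ast$ we use the sentence from~\cite{BG}. It asserts that there is a
$(k+2)$-ary relation giving a linear order $\le_{\bar x}$ for each $\bar x$, such that
$\psi(\bar x,y,\bar z)$ holds whenever $y\le_{\bar x}w$ for all entries $w$ of $\bar x$ and $\bar z$.
If this is true, then the $\le_{\bar a}$-least element of any $B\supseteq[\bar a]$ witnesses
$\theta(\bar a)$ in $\bA[B]$. Conversely, let $\bA\in\HER(\phi)$, and let $\le_{\bar a}$ list
$M_0\setminus M_1,\ M_1\setminus M_2,\ \dots,\ M$ in this order. Some entry of $\bar a$ is outside $M$,
since otherwise $M$ would be a counterexample. So an element $b$ that is at most every entry of $\bar a$
lies in $M_i\setminus F(M_i)$ for some $i$. All elements above $b$ lie in $M_i$, and
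$\psi(\bar a,b,\bar c)$ holds for all $\bar c\in M_i^l$.
\end{proof}

\subsection*{Constraint satisfaction}

For a possibly infinite structure $\bS$, let $\CSP(\bS)$ be the class of finite structures that have a
homomorphism to $\bS$.

\begin{corollary}
Every prefix in the second case of Theorem~\ref{thm:main} is the prefix of a sentence $\phi$, over two
binary symbols, such that $\HER(\phi)$ is coNP-complete and of the form $\CSP(\bS)$.
\end{corollary}
\begin{proof}
Let $\phi:=\exists x\,(\forall z.\,\lnot E(x,z)\lor\exists y.\,\lnot K(x,y))$, written with the required
prefix as above. Interpreting $K$ as the set of pairs that are not digons reduces $\HER(\eta)$ to
$\HER(\phi)$. A non-empty set $B$ violates $\phi$ exactly when $B^2\subseteq K$ and $B$ induces no sink.
Homomorphisms map violating sets to violating sets, and a violating set in a disjoint union lies in one
summand. Hence $\HER(\phi)=\CSP(\bS)$, where $\bS$ is the disjoint union of one copy of each member of
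$\HER(\phi)$.
\end{proof}

\subsection*{Undecidability}

Here we follow the reduction of~\cite{BG} from finite satisfiability of first-order sentences, which is
undecidable by Trakhtenbrot's theorem~\cite{Trakhtenbrot}.

\begin{corollary}
If $\mathrm P\ne\mathrm{NP}$, then the set of first-order sentences $\phi$ with $\HER(\phi)$ in P is
undecidable.
\end{corollary}
\begin{proof}
Given a sentence $\sigma$, take new symbols $U$ (unary) and $E$ (binary). By relativizing quantifiers,
construct a sentence $\phi$ that is false exactly when $U$ and its complement are both non-empty, $U$
induces a model of $\sigma$, and its complement induces a model of $\lnot\eta$. If $\sigma$ has no
finite model, then $\HER(\phi)$ contains all finite structures. If $\bS$ is a finite model of $\sigma$,
map a digraph $\bD$ to its disjoint union with $\bS$, and put $U:=S$. If $B\subseteq D$ violates $\eta$,
then $B\cup S$ violates $\phi$; and if $B$ violates $\phi$, then $B\setminus S$ violates $\eta$. So
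$\HER(\phi)$ is coNP-hard by Lemma~\ref{lem:hard}.
\end{proof}

\section{Conclusion and Open Problems}
\label{sect:open}

The classification depends only on the quantifiers that follow the first existential one. If they are
all existential, a smallest counterexample decides the problem. If they are all universal, a largest one
does. If both kinds occur, the two requirements combine to express satisfiability. Our argument leaves
the following questions untouched.
\begin{enumerate}
\item Lemma~\ref{lem:hard} uses the direction of edges. Which prefixes are tractable when the inputs are
undirected graphs without loops?
\item Assuming $\mathrm P\ne\mathrm{NP}$, is some problem $\HER(\phi)$ neither in P nor coNP-complete,
as conjectured in~\cite{BG}? See also~\cite{BGext}.
\end{enumerate}

\end{document}
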